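\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newcounter{dummy}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{conjecture}[dummy]{Conjecture}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{cor}[dummy]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[The Singer conjecture and the reflection group trick]{The Singer conjecture for the reflection group trick over an arbitrary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reflection group trick of Davis assembles a closed manifold $M$ from copies of a compact manifold $N$ whose boundary has a flag triangulation. We prove that above the middle dimension the $L^2$-Betti numbers of $M$ equal those of $N$, multiplied by the number of copies. There is no assumption on the dimension, the flag triangulation or the fundamental group. Consequently the Singer conjecture holds for the manifolds obtained by applying the trick to a thickening of any finite aspherical complex of at most half the dimension, even when the group is not sofic. We also compute the $L^2$-Betti numbers of right-angled Coxeter groups whose nerve is a closed orientable manifold, and prove a cutting theorem for hypersurfaces in manifolds with residually finite fundamental group.
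\end{abstract}
\maketitle

Let $N$ be a compact connected $n$-manifold, and let $L$ be a flag PL triangulation of $\partial N$ with vertex set $S$. For $s\in S$ let $N_s\subset\partial N$ be the cell dual to $s$, and put $\Phi=(\Z/2)^S$. Identifying $(\varphi,x)$ with $(\varphi s,x)$ for $x\in N_s$ turns $\Phi\times N$ into a closed $n$-manifold $M=M(N,L)$, tiled by $2^{|S|}$ \emph{chambers} $\varphi N$. The manifold $M$ retracts onto $N$, and it is aspherical if $N$ is. This is the reflection group trick \cite{Davis83}, \cite[Chapter 11]{Davis}. It is the standard source of exotic closed aspherical manifolds, for instance those whose fundamental groups are not residually finite or have unsolvable word problem. When $N$ is a disk, the universal cover of $M$ is the Davis complex of the right-angled Coxeter group $W_L$. We write $b_j^{(2)}$ for the $L^2$-Betti numbers of the universal cover of a space.

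\begin{conjecture}[Singer Conjecture]\label{conj:singer}
If $M$ is a closed aspherical $n$-manifold, then $b^{(2)}_j(M)=0$ for $j\ne\frac n2$.
\end{conjecture}

Davis and Okun \cite{DO} proved Conjecture \ref{conj:singer} for right-angled Coxeter groups with $n\le4$ by cutting along walls, and Okun and Schreve \cite{OS} extended the method to general hierarchies. A weighted version was posed in \cite{DDJO}, and Mogilski \cite{Mogilski} established it for many Coxeter groups with $n=3,4$. The difficulty in this approach lies in odd dimensions, where one must show that a Mayer--Vietoris connecting homomorphism vanishes; in \cite{Mogilski} this is done with the geometry of $\mathbb H^3$. Two large cases of Conjecture \ref{conj:singer} were settled in 2026. One is dimension four \cite{OAI4}. The other, due to Choi \cite{Choi}, is that of fundamental groups that virtually embed in a right-angled Artin group. It includes $M(N,L)$ when $N$ is a disk.

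Choi's proof embeds the group algebra over $\F_2$ in a division ring. This is not possible for a general chamber: there is a group with a finite two-dimensional classifying space whose group algebra over $\F_2$ is not even directly finite \cite{OAIdf}. In this article we determine the $L^2$-Betti numbers of $M$ for every chamber.

\begin{theorem}\label{thm:main}
Let $N$ be a compact connected $n$-manifold, let $L$ be a flag PL triangulation of $\partial N$, and let $M=M(N,L)$. Then
$$b_j^{(2)}(M)=2^{|S|}\,b_j^{(2)}(N)\quad\text{for } j>\tfrac n2 .$$
\end{theorem}

Poincar\'e duality gives the degrees $j<\frac n2$, and the Euler characteristic gives the middle degree. For even $n$, the theorem follows by combining \cite{Choi} with the argument of \cite{DO,OS}. The new case is that of odd $n$. There, the theorem says that the $L^2$-Betti numbers of $M$, divided by $2^{|S|}$, do not depend on $L$. The analogous statement over $\F_p$ is false for odd $p$, already when $N$ is a $7$-disk \cite{AOS21,AOS26}.

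\begin{cor}\label{cor:singer}
Suppose that $N$ is aspherical. Then $M(N,L)$ satisfies Conjecture \ref{conj:singer} if and only if $b_j^{(2)}(N)=0$ for all $j>\frac n2$. In particular, it does so whenever $N$ is homotopy equivalent to a complex of dimension at most $\frac n2$.
\end{cor}

The last condition holds in the usual applications of the trick, where $N$ is a regular neighborhood of a finite aspherical complex in a Euclidean space of at least twice its dimension. It holds for thickenings of the complex of \cite{OAIdf} in every dimension $n\geq 4$. The fundamental groups of the resulting manifolds are not sofic, by \cite{ES}.

The next corollary concerns manifold nerves. Nerves that are $3$-manifolds are treated at the end of \cite{Mogilski}. For surfaces the formula below is \cite[Conjecture 11.5.1]{DO}, which was proved for the torus in \cite{AOS26}. We write $\beta_j$ and $\tilde\beta_j$ for ordinary and reduced rational Betti numbers.

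\begin{cor}\label{cor:nerve}
Let $L$ be a flag PL triangulation of a closed connected orientable $(n-1)$-manifold, $n\ge3$. Then
$$b_j^{(2)}(W_L)=\tilde\beta_{j-1}(L)\ \text{ for } j<\tfrac n2,\qquad b_j^{(2)}(W_L)=0\ \text{ for } j\ge\tfrac n2+1 .$$
If $n=2k+1$, then $b^{(2)}_{k+1}(W_L)=\frac12\beta_k(L)$.
\end{cor}

For residually finite groups, the method applies to a single hypersurface, with no reflections present.

\begin{theorem}\label{thm:cut}
Let $M$ be a closed connected PL $n$-manifold with residually finite fundamental group $G$. Let $V\subset M$ be a closed, connected, two-sided, aspherical and $\pi_1$-injective hypersurface. Suppose that some finite index subgroup of $\pi_1V$ embeds in a right-angled Artin group and is a retract of a finite index subgroup of $G$. If $M'$ is $M$ cut open along $V$, then
$$b_j^{(2)}(M)=b_j^{(2)}(M')\quad\text{for } j>\tfrac n2,$$
where the right side is summed over the components of $M'$.
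\end{theorem}

These results do not decide Conjecture \ref{conj:singer} in general, nor for Riemannian manifolds of nonpositive curvature. They concern only the weight $\mathbf q=\mathbf 1$.

The proof of Theorem \ref{thm:main} confines characteristic two to compact pieces of a covering space. We pass to a cover in which the walls are compact, and then unfold a neighborhood of each wall independently of the others. The cup product of two square-summable cocycles is summable. Because of this, the rest of the manifold can affect such a neighborhood only through a finite-dimensional isotropic space of boundary values. Choi's method can handle boundary values of that kind, and it forces the connecting homomorphism to vanish. A rank inequality, valid for every chamber group, then carries the conclusion back to the universal cover.

We will use the following results of Choi. A subgroup $\pi$ of a finitely generated right-angled Artin group is bi-orderable. For every field $\F$, the algebra $\F\pi$ embeds in a Hughes-free division ring $\D_\F\pi$, which is unique by \cite{Hughes}; see \cite[Section 3]{Choi} for the definition. It is the division closure of $\F\pi$ in any division ring in which distinct cosets of each subgroup $H$ are linearly independent over the division closure of $\F H$. For $H\le\pi$, it contains $\D_\F H$.

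\begin{theorem}[{\cite[Lemmas 3.1 and 4.1, Theorem 3.5, Proposition 4.5, Theorem 1.1]{Choi}}]\label{thm:choi}
Let $\pi$ be a subgroup of a finitely generated right-angled Artin group.
\begin{enumerate}[(i)]
\item If $\F$ is a field and $E$ is a left $\D_\F\pi$-module, then $H_j(\pi;E\otimes_\F E)=0$ for $j>0$, where $\pi$ acts diagonally.
\item Let $V$ be a closed aspherical $m$-manifold with fundamental group $\pi$, and let $j\neq\frac m2$. Then $b_j^{(2)}(V)=0$, and $H^j(V;E)=0$ for every left $\D_{\F_2}\pi$-module $E$.
\end{enumerate}
\end{theorem}

In \cite{Choi} the module $E$ is the division ring itself. The general case follows by choosing a basis.

\subsection{Conventions on $L^2$-homology.}

For a group $\Gamma$, let $\U\Gamma$ be the algebra of operators affiliated with its von Neumann algebra. We use the following standard facts \cite[Chapters 6 and 8]{Luck}. The ring $\U\Gamma$ is von Neumann regular and contains $\ell^2\Gamma$. If $Z$ is a finite complex with a principal $\Gamma$-cover, then $H_j(Z;\U\Gamma)$ is a finitely generated projective module. Its dimension is the $L^2$-Betti number of the cover, and it is zero only if the module is zero. An $\ell^2$-cocycle vanishes in $\U\Gamma$-cohomology exactly when it vanishes in reduced $\ell^2$-cohomology. Induction to a larger group is exact and preserves dimension. If $\pi$ is a subgroup of a right-angled Artin group, then $\D_\C\pi\subset\U\pi$ by \cite{JL}.

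Suppose that $Z$ has a principal $G$-cover and that $\rho:G\to\Gamma$ is a homomorphism. We write $b_j(Z;G)$ and $b_j(Z;\rho)$ for the $L^2$-Betti numbers of this cover and of the associated $\Gamma$-cover. If $\rho_i:G\to\Gamma_i$ is a sequence such that each $g\ne1$ lies in only finitely many of the kernels, then
\begin{equation}\label{eq:kazhdan}
\limsup_i b_j(Z;\rho_i)\le b_j(Z;G).
\end{equation}
This is Kazhdan's inequality, a consequence of the weak convergence of spectral measures. If the $\Gamma_i$ are residually finite, then $b_j(Z;\rho_i)\to b_j(Z;G)$ by the approximation theorem \cite{Luck94,Schick}.

Finally, let $M$ be a closed oriented $(2k+1)$-manifold, and let $M'$ be the result of cutting it along a two-sided hypersurface $V$. There is an exact sequence
\begin{equation}\label{eq:cut}
H_j(V;\U\Gamma)\to H_j(M';\U\Gamma)\to H_j(M;\U\Gamma)\xrightarrow{\ \partial\ }H_{j-1}(V;\U\Gamma),
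\end{equation}
which also holds in even dimensions and without orientations. For $j=k+1$, Poincar\'e duality identifies $\partial$, up to sign, with the restriction $H^k(M;\U\Gamma)\to H^k(V;\U\Gamma)$.

\subsection{Squares of middle-dimensional classes.}

In this subsection $V$ is a closed aspherical PL manifold of dimension $2k\ge2$, and $\pi=\pi_1V$ is a subgroup of a finitely generated right-angled Artin group. The first lemma is the argument of \cite[Proposition 4.4]{Choi}, applied in the middle degree.

\begin{lemma}\label{lem:two}
Let $\kappa$ be a finite field of characteristic two, and let $E$ be a left $\D_\kappa\pi$-module. If $a\in H^k(V;E)$ and $a\cup a=0$ in $H^{2k}(V;E\otimes_\kappa E)$, then $a=0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:choi} and Poincar\'e duality, $H^j(V;E\otimes E)=0$ for $j<2k$, and $H^j(V;E)=0$ for $j<k$. Let $\tau$ interchange the factors of $E\otimes E$, and put $P=\ker(1+\tau)$ and $I=\im(1+\tau)$. The map $e\mapsto e\otimes e$ induces an additive equivariant bijection $E\to P/I$. Thus we have exact sequences
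$$0\to P\to E\otimes E\to I\to0,\qquad 0\to I\to P\to E\to 0.$$
The first gives $H^0(V;P)=0$. If $j<k$ and $H^j(V;P)=0$, then the second gives $H^j(V;I)=0$, and the first gives $H^{j+1}(V;P)=0$. Hence $H^k(V;P)=0$.

Represent $a$ by a simplicial cocycle, and let $c_i=a\cup_ia\in C^{2k-i}(V;E\otimes E)$ be Steenrod's products. They satisfy $\delta c_{i+1}=(1+\tau)c_i$ and $c_k(\sigma)=a(\sigma)\otimes a(\sigma)$. We construct cocycles $c_i'$, $0\le i\le k$, such that $c_i'-c_i$ takes values in $I$. Set $c_0'=c_0$. For $i<k$ we can write $c_i'=\delta u_i$: this is the hypothesis if $i=0$, and it follows from the vanishing above if $i>0$. Set $c'_{i+1}=c_{i+1}+(1+\tau)u_i$. Then $\delta c'_{i+1}=(1+\tau)(c_i+c_i')=0$.

The cocycle $c_k'$ takes values in $P$ and maps to $a$. Since $H^k(V;P)=0$, we get $a=0$.
\end{proof}

We now lift this to characteristic zero. The tensor product below is algebraic and involves no complex conjugation.

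\begin{lemma}\label{lem:zero}
Let $E$ be a left $\D_\C\pi$-module. If $a\in H^k(V;E)$ and $a\cup a=0$ in $H^{2k}(V;E\otimes_\C E)$, then $a=0$.
\end{lemma}
\begin{proof}
Suppose that $a\ne0$. Projecting to a summand, we may assume $E=\D_\C\pi$. This ring is the directed union of the rings $\D_\F\pi$, where $\F$ runs over the finitely generated subfields of $\C$. So for one such $\F$ there is a nonzero class in $H^k(V;\D_\F\pi)$ whose square, taken over $\F$, is zero. Embed $\F$ in a finite extension $K$ of $\mathbb Q_2$. Let $O$ be the ring of integers of $K$, with uniformizer $\varpi$ and residue field $\kappa$.

Fix a bi-invariant order on $\pi$. Let $\cO$ be the ring of formal sums $\sum_{g\in\pi}c_gg$, $c_g\in O$, whose reduction modulo each power of $\varpi$ has well-ordered support. It is $\varpi$-torsion free and $\varpi$-adically complete, and $\bar\cO=\cO/\varpi\cO$ is the Malcev--Neumann division ring $\kappa((\pi))$. Hence each nonzero element of $\cO$ is a unit times a power of $\varpi$. So $\cO$ is a principal ideal domain and $\cO[1/\varpi]$ is a division ring. The sums supported on a subgroup form a division subring, and distinct cosets are linearly independent over it. Therefore $\cO[1/\varpi]$ contains $\D_\F\pi$. Likewise $\bar\cO$ contains $\D_\kappa\pi$.

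As $\D_\F\pi$ is a direct summand of $\cO[1/\varpi]$, our class remains nonzero in $H^k(V;\cO[1/\varpi])$. The $\cO$-module $H^k(V;\cO)$ is finitely generated. After scaling by a power of $\varpi$, the class therefore comes from some $a_0\in H^k(V;\cO)$ that is not divisible by $\varpi$. Its reduction $\bar a_0\in H^k(V;\bar\cO)$ is nonzero.

The class $a_0\cup a_0\in H^{2k}(V;\cO\otimes_O\cO)$ is killed by a power of $\varpi$. But this group has no $\varpi$-torsion, since $\cO\otimes_O\cO$ has none and
$$H^{2k-1}(V;\bar\cO\otimes_\kappa\bar\cO)\cong H_1(\pi;\bar\cO\otimes_\kappa\bar\cO)=0$$
by Theorem \ref{thm:choi}(i). Hence $a_0\cup a_0=0$, and so $\bar a_0\cup\bar a_0=0$. This contradicts Lemma \ref{lem:two}.
\end{proof}

\subsection{Unfolding a hypersurface.}

Suppose that a manifold carries a locally finite family of transverse cooriented hypersurfaces. Label them by elements of a group $B$, so that intersecting hypersurfaces have commuting labels. Cut the manifold open, take the product with $B$, and reglue along each hypersurface by right multiplication by its label. The result is a principal $B$-cover, which we call the \emph{crossing cover}. It is canonically trivial away from the hypersurfaces.

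Let $R$ be a compact oriented PL manifold of dimension $2k+1\ge3$. Let $V$ be a closed cooriented hypersurface in its interior, with aspherical components. Let $R^1\to R$ be a principal $B$-cover, trivialized over $\partial R$. We assume:
\begin{itemize}
\item $B$ virtually embeds in a finitely generated right-angled Artin group;
\item the fundamental group of each component of $V$ maps isomorphically onto a finite index subgroup of $B$.
\end{itemize}
Then the preimage of $V$ in $R^1$ has a finite set $\cV$ of components, and they are contractible. Let $F$ be the free group on $\cV$. Label each component by its own generator, and let $\wt R\to R^1$ be the crossing cover. Since $B$ permutes the labels, $\wt R\to R$ is a principal cover with group $C=F\rtimes B$, and $\partial\wt R=C\times\partial R$. We call $\wt R$ the \emph{unfolding} of $R$.

A subspace $J\subset H^k(\partial R;\C)$ is \emph{isotropic} if $\langle x\cup y,[\partial R]\rangle=0$ for all $x,y\in J$.

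\begin{prop}\label{prop:local}
Let $J$ be isotropic. Let $a$ be an $\ell^2$-cocycle of degree $k$ on $\wt R$ whose class on $c\times\partial R$ lies in $J$ for every $c\in C$. Then $a$ vanishes in the reduced $\ell^2$-cohomology of each component of the preimage of $V$.
\end{prop}
\begin{proof}
Choose a finite index subgroup $\pi\le B$ that embeds in a right-angled Artin group and acts trivially on $\cV$. Then $C'=F\times\pi$ has finite index in $C$ and also embeds in a right-angled Artin group. Put $R'=\wt R/C'=R^1/\pi$. The preimage of $V$ in $R'$ has one component $V_i$ for each $i\in\cV$. It is aspherical, and its fundamental group maps isomorphically onto $\pi$. The boundary of $R'$ consists of finitely many copies of $\partial R$. The direct sum $J'$ of the corresponding copies of $J$ is isotropic.

Put $E=\U C'$ and $T=E\otimes_\C E$, and regard $a$ as a class in $H^k(R';E)$. The coefficients are constant on $\partial R'$, and there $a=\sum_\alpha x_\alpha\otimes e_\alpha$ with $x_\alpha\in J'$ and $e_\alpha\in E$. Hence
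\begin{equation}\label{eq:flux}
\langle a\cup a,[\partial R']\rangle=\sum_{\alpha,\beta}\langle x_\alpha\cup x_\beta,[\partial R']\rangle\,e_\alpha\otimes e_\beta=0\quad\text{in }T .
\end{equation}
Let $z\in H_1(R',\partial R';T)$ be dual to $a\cup a$. Form $R^+$ by attaching one cone on all of $\partial R'$. The cover extends over the cone, and \eqref{eq:flux} says that $z$ lifts to $H_1(R^+;T)$.

A classifying space for $C'$ is $\Omega\times B\pi$, where $\Omega$ is a wedge of circles indexed by $\cV$. We may choose the classifying map of $R^+$ so that its first coordinate sends a collar of $V_i$ around the $i$th circle, and sends everything else to the base point $*$. Consider the composite
$$H_1(R^+;T)\to H_1(C';T)\to H_1(\Omega\times B\pi,*\times B\pi;T)=\bigoplus_{i\in\cV}H_0(\pi;T).$$
By excision, the $i$th coordinate of the image of $z$ is its intersection with $V_i$. This is the Poincar\'e dual of $(a\cup a)|_{V_i}$ in $H_0(V_i;T)=H_0(\pi;T)$. On the other hand, $H_1(C';T)=0$ by Theorem \ref{thm:choi}(i). So the square of $a|_{V_i}$ is zero, and $a|_{V_i}=0$ in $H^k(V_i;\U C')$ by Lemma \ref{lem:zero}.
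\end{proof}

\subsection{Ranks in quotients.}

For a matrix $A$ over $\C\Gamma$, let $\rk_\Gamma A$ be its von Neumann rank. The next lemma is related to the description of kernels in amalgamated free products in \cite{BBL}. We give a direct proof.

\begin{lemma}\label{lem:hnn}
Let $H\le\Gamma$ be groups, let $\Gamma'=\langle\Gamma,x\mid [x,H]=1\rangle$, and let $r:\Gamma'\to\Gamma$ be the retraction with $r(x)=1$. Then $\rk_{\Gamma'}A\ge\rk_\Gamma r(A)$ for every matrix $A$ over $\C\Gamma'$.
\end{lemma}
\begin{proof}
Elementary row and column operations take
$$\begin{pmatrix}b+uv&0\\0&1\end{pmatrix}\text{ to }\begin{pmatrix}b&u\\-v&1\end{pmatrix},\qquad
\begin{pmatrix}b+ux^{-1}&0\\0&x\end{pmatrix}\text{ to }\begin{pmatrix}b&u\\-1&x\end{pmatrix}.$$
Adjoining a diagonal entry $1$ or $x$ raises both ranks by one. So we may assume that $A=A_0+xA_1$, with $A_0$ over $\C\Gamma$ and $A_1$ over $\C$. Let $A$ have $m$ rows, and put $K=\{\xi\in\ell^2(\Gamma')^m\mid \xi A=0\}$.

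Let $Y\subset\ell^2(H)^m$ be the closure of the set of restrictions $\xi|_H$, $\xi\in K$, and put $y=\dim_HY$. Let $Y_\Gamma\subset\ell^2(\Gamma)^m$ and $Y_{\Gamma'}\subset\ell^2(\Gamma')^m$ be the induced modules. They consist of the vectors whose restriction to each coset $gH$ lies in $gY$. Then $K\subset Y_{\Gamma'}$, and $Y_{\Gamma'}x=Y_{\Gamma'}$ because $x$ commutes with $H$. Define
$$\Lambda=\{(\xi,\eta)\in Y_\Gamma^2\mid \xi A_0+\eta A_1=0\},\qquad \Delta=\{(\xi,\xi x)\mid\xi\in Y_{\Gamma'}\},$$
and let $\Lambda'\subset Y_{\Gamma'}^2$ be induced from $\Lambda$. Then $K\cong\Lambda'\cap\Delta$.

We claim that $\Lambda'+\Delta$ is dense in $Y_{\Gamma'}^2$. A vector of $Y_{\Gamma'}^2$ orthogonal to $\Delta$ has the form $(u,-ux)$. Suppose that it is also orthogonal to $\Lambda'$. The Bass--Serre tree of $\Gamma'$ has an edge $gH$ from the vertex $g\Gamma$ to the vertex $gx\Gamma$. For $\xi\in K$, define
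$$f(gH)=\langle\xi|_{gH},u|_{gH}\rangle .$$
This function on edges is summable, by the Cauchy--Schwarz inequality. The restriction of $(\xi,\xi x)$ to any coset $g\Gamma$ lies in $\Lambda'$. Its orthogonality to $(u,-ux)$ says that the sum of $f$ over the edges leaving $g\Gamma$ equals the sum over the edges entering it. Adding these equations over the vertices on one side of an edge shows that $f=0$ on that edge. Hence $u|_{gH}$ is orthogonal to $gY$ for every $g$, and so $u=0$. This proves the claim.

It follows that $\dim_{\Gamma'}K=\dim_\Gamma\Lambda+y-2y$. The kernel of $r(A)=A_0+A_1$ contains a copy of the intersection of $\Lambda$ with the diagonal of $Y_\Gamma^2$. Its dimension is therefore at least $\dim_\Gamma\Lambda+y-2y$.
\end{proof}

We now fix notation for the reflection group trick. Let $\wt N\to N$ be any connected regular cover, with deck group $Q$. Let $\wt L$ be the preimage of $L$, and let $\wt W$ be the right-angled Coxeter group of the flag complex $\wt L$. Reflecting $\wt N$ by $\wt W$ gives a manifold $\wt M$ on which $\wt W\rtimes Q$ acts. The group
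$$G=\ker(\wt W\rtimes Q\to\Phi)$$
acts freely, with quotient $M$; here $Q$ maps trivially and each generator of $\wt W$ maps to the vertex below it. The group $\pi_1\wt M$ is normally generated by loops lying in single chambers. In particular, if $\wt N$ is the universal cover of $N$, then $\wt M$ is the universal cover of $M$. For these facts see \cite[Chapters 9 and 11]{Davis}. Put $G_0=G\cap\wt W=\ker(G\to Q)$.

The following proposition is a version, relative to the arbitrary group $Q$, of the universality property of Hughes-free division rings \cite{Jaikin}.

\begin{prop}\label{prop:rank}
If $\rho:G\to\Gamma$ has kernel contained in $G_0$, then $b_j(M;G)\le b_j(M;\rho)$ for all $j$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the right-angled Artin group of $\wt L$, with generators $a_v$. Let $s\in\Phi$ act on $\mathcal A$ by inverting the $a_v$ with $v$ above $s$. As in \cite{DJ}, sending a generator $v$ above $s$ to $a_vs$ defines a homomorphism $\wt W\rtimes Q\to\mathcal A\rtimes(\Phi\times Q)$. It is injective, since a reduced word in $\wt W$ gives a reduced word in $\mathcal A$. So $G$ embeds in $\mathcal A\rtimes Q$. Write $\alpha(g)$ for the $\mathcal A$-coordinate of $g\in G$.

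Put $\bar G=G/\ker\rho$. This group surjects onto $Q$, and so acts on $\mathcal A$. For $T\subset S$, let $\mathcal A_T$ be generated by the vertices above $T$, and let $r_T:\mathcal A\to\mathcal A_T$ be the standard retraction. Define a homomorphism
$$\theta_T:G\to\Gamma_T=\mathcal A_T\rtimes\bar G,\qquad \theta_T(g)=(r_T\alpha(g),\bar g).$$
Then $\theta_\emptyset$ is the quotient map and $\theta_S$ is injective.

Let $s\notin T$, and choose $v$ above $s$. The vertices above $s$ are pairwise nonadjacent and form one $\bar G$-orbit. Comparing presentations, we find
$$\Gamma_{T\cup s}=\langle\Gamma_T,a_v\mid[a_v,H]=1\rangle,$$
where $H$ is generated by the stabilizer of $v$ in $\bar G$ and by the generators of $\mathcal A_T$ adjacent to $v$. The retraction that kills $a_v$ takes $\theta_{T\cup s}$ to $\theta_T$. Applying Lemma \ref{lem:hnn} once for each element of $S$, we get $\rk_GA\ge\rk_{\bar G}\theta_\emptyset(A)$ for every matrix $A$ over $\C G$. Now take $A$ to be the boundary matrices of $\wt M$.
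\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

We keep the notation above and assume until further notice that $N$ is oriented, so that $M$ is orientable. If $N$ is not PL, we replace the complement of a boundary collar by a finite complex of the same homotopy type relative to its boundary. This changes no homology groups, and we will use the PL structure only inside the collars.

For $s\in S$, let $V_s=\Phi N_s$ be the \emph{wall} of type $s$. It separates $M$ into two halves, and we coorient it toward the half containing $N$. Walls of distinct types $s$ and $t$ meet only if $s$ and $t$ are adjacent. Each component of $V_s$ is a copy of the closed aspherical manifold $M(N_s,\Lk s)$. Its fundamental group is the commutator subgroup of $W_{\Lk s}$, which injects into $G$ and embeds in a right-angled Artin group \cite{DJ}.

\begin{prop}\label{prop:key}
If $n=2k+1$, then $\partial:H_{k+1}(M;\U G)\to H_k(V_s;\U G)$ is zero.
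\end{prop}
\begin{proof}
If $k=0$, then $M$ is a circle and the source is zero. Assume $k\geq1$, and let $M'$ be $M$ cut along $V_s$. By Theorem \ref{thm:choi}(ii), $H_{k+1}(V_s;\U G)=0$. In view of \eqref{eq:cut}, it suffices to prove
\begin{equation}\label{eq:goal}
b_{k+1}(M;G)\le b_{k+1}(M';G).
\end{equation}

\vskip2mm
\noindent\emph{Step I: covers with compact walls.} Exhaust the vertices of $\wt L$ by finite sets $S_1\subset S_2\subset\cdots$. For $q\in Q$, retract $\wt W$ onto the special subgroup generated by $qS_i$, and then divide by the intersection of all subgroups of index at most $i$. Each vertex lies in only finitely many of the sets $qS_i$. So together these maps give a homomorphism from $\wt W$ to a direct sum of finite groups. Let $K_i$ be the intersection of its kernel with $G_0$. Then $K_i$ is normal in $G$, and $G_0/K_i$ is locally finite. Since finitely generated Coxeter groups are residually finite, each $g\neq1$ lies in only finitely many $K_i$. Fix $i$, and put $X=\wt M/K_i$ and $\Gamma=G/K_i$.

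Let $Z\subset M$ be the union of the walls $V_t$ with $t$ a vertex of the closed star $\St s$. Let $R\subset M$ be a regular neighborhood of $Z$. We claim that the components $R_b$ of the preimage of $R$ in $X$ are compact.

Since $L$ is flag, every closed edge path of length at most three in $L$ is null-homotopic. So distinct vertices of $\wt L$ above $s$ are at distance at least four, and their stars are disjoint and joined by no edge. The manifold $\wt M/G_0$ is obtained by reflecting $\wt N$ by $\Phi$. The preimage of $Z$ in it is therefore the disjoint union of the compact sets $\bigcup_{w\in\St v}\Phi\wt N_w$, for $v$ above $s$. Each component has finitely generated fundamental group, whose image in $G_0/K_i$ is finite. This proves the claim.

\vskip2mm
\noindent\emph{Step II: unfolding.} In $R_b$, label the preimage of $V_t$ by $t$, for each vertex $t$ of $\Lk s$. Let $R_b^1\to R_b$ be the crossing cover, with group $B=W_{\Lk s}$. A component of the preimage of $V_s$ in $R_b$ is a finite cover of $M(N_s,\Lk s)$. So its fundamental group maps isomorphically onto a finite index subgroup of $B$. Let $\wt R_b$ be the unfolding of $R_b$ along these components, and let $C_b$ be its group.

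Let $\mathcal F$ be the free product of all the $C_b$, and let $X^\circ$ be the complement of the interiors of the $R_b$. Gluing along the trivializations over the boundaries gives a principal $\mathcal F$-cover of $X$,
$$Y=(\mathcal F\times X^\circ)\ \cup\ \coprod_b\mathcal F\times_{C_b}\wt R_b .$$
All of these constructions are canonical. So $\Gamma$ acts on $\mathcal F$ and on $Y$, and $Y\to M$ is a principal cover with group $\mathcal F\rtimes\Gamma$. The cover $Y\to X$ is trivial over the interior of each chamber. Hence the holonomy of $Y\to M$ kills $\pi_1\wt M$, and defines a homomorphism $\rho_i:G\to\mathcal F\rtimes\Gamma$ with $\ker\rho_i\subset K_i$.

\vskip2mm
\noindent\emph{Step III: the boundary values are isotropic.} Triangulate $M$ so that $R$ and the walls are subcomplexes, order its vertices, and lift these data to $Y$. The pieces of $Y$ are arranged along the Bass--Serre tree of $\mathcal F$. This tree has vertices $g\in\mathcal F$ and $gC_b$, and the edge between them corresponds to the compact hypersurface $g\times\partial R_b$. The part of the fundamental cycle of $Y$ on one side of this hypersurface is an $n$-chain $\mu$ with bounded coefficients, and $\partial\mu=\pm[g\times\partial R_b]$.

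Let $a$ and $a'$ be $\ell^2$-cocycles of degree $k$ on $Y$. Then $a\cup a'$ is an $\ell^1$-cocycle, and absolute convergence gives
$$\langle a\cup a',[g\times\partial R_b]\rangle=\pm\langle\delta(a\cup a'),\mu\rangle=0 .$$
Let $J_b\subset H^k(\partial R_b;\C)$ consist of the restrictions to $g\times\partial R_b$ of all $\ell^2$-cocycles on $Y$. By invariance, $J_b$ does not depend on $g$. We have just shown that it is isotropic.

\vskip2mm
\noindent\emph{Step IV: conclusion.} Apply Proposition \ref{prop:local} to each copy of each $\wt R_b$. It shows that every $\ell^2$-cocycle of degree $k$ on $Y$ vanishes in the reduced $\ell^2$-cohomology of each lift of $V_s$. So the map $\partial$ of \eqref{eq:cut} is zero for $j=k+1$ and the cover $Y$. Together with Proposition \ref{prop:rank}, this gives
$$b_{k+1}(M;G)\le b_{k+1}(M;\rho_i)\le b_{k+1}(M';\rho_i).$$
Letting $i\to\infty$ and using \eqref{eq:kazhdan}, we obtain \eqref{eq:goal}.
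\end{proof}

The remaining argument is the induction of \cite{DO,OS}. For $T\subset S$, let $\Phi_T\le\Phi$ be generated by $T$, and put $M_T=\Phi_TN$. Thus $M_\emptyset=N$ and $M_S=M$.

\begin{prop}\label{prop:induction}
For $T\subset T'\subset S$, the map induced by the inclusions,
$$\bigoplus_{\varphi\in\Phi_{T'-T}}H_j(\varphi M_T;\U G)\to H_j(M_{T'};\U G),$$
is injective for $j\ge\frac n2$ and surjective for $j>\frac n2$.
\end{prop}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Since $\Phi$ acts by symmetries of the cover $\wt M\to M$, we may assume that $T'=T\cup s$. Then $M_{T'}$ is the union of $M_T$ and $sM_T$, which meet in $V=\Phi_TN_s$.

Put $P=M(N_s,\Lk s)$. Each component of $V$ is a copy of $P_{T\cap\Lk s}$, and different components lie in different components of $V_s$. The chamber $N_s$ of $P$ is a disk, and $\pi_1P$ injects into $G$. So the inductive hypothesis gives:
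\begin{enumerate}[(a)]
\item $H_j(V;\U G)=0$ for $j>\frac{n-1}2$;
\item $H_j(V;\U G)\to H_j(V_s;\U G)$ is injective for $j\geq\frac{n-1}2$.
\end{enumerate}
By (a) and the Mayer--Vietoris sequence, our map is injective for $j\ge\frac n2$ and surjective for $j>\frac{n+1}2$.

The only case left is $n=2k+1$ and $j=k+1$. By naturality, the composite
$$H_{k+1}(M_{T'};\U G)\to H_k(V;\U G)\to H_k(V_s;\U G)$$
factors through the map of Proposition \ref{prop:key}, and so it is zero. By (b), the first arrow is zero. This gives surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\wt N$ be the universal cover. If $N$ is orientable, apply Proposition \ref{prop:induction} with $T=\emptyset$ and $T'=S$, noting that $\pi_1N=Q$ injects into $G$.

In general, $2^{-|S|}b_j^{(2)}(M)$ is the $L^2$-Betti number of the action of $\wt W\rtimes Q$ on $\wt M$. Replacing a nonorientable $N$ by its orientation cover leaves $\wt M$ and $\wt W$ unchanged, and replaces $Q$ by a subgroup of index two. This doubles both that number and $b_j^{(2)}(N)$, so the orientable case suffices.
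\end{proof}

Corollary \ref{cor:singer} follows at once, by Poincar\'e duality for $M$.

\begin{proof}[Proof of Corollary \ref{cor:nerve}]
Let $\Sigma$ be the Davis complex of $W=W_L$. Its chambers are cones on $L$. Remove a small open cone around each cone point to obtain a manifold with boundary $\Sigma^\circ$. We take $W$-equivariant homology with coefficients in $\U W$, and write $b_j$ for its dimension.

Apply Proposition \ref{prop:induction} to $N=L\times[0,1]$ and $Q=1$, with $T=\emptyset$ and $T'$ the vertex set of $L\times1$. It shows that
$$H_j(L;\C)\otimes\U W\to H_j(\Sigma^\circ)$$
is injective for $j\ge\frac n2$ and bijective for $j>\frac n2$. For $j\geq1$, this is the boundary map $H_{j+1}(\Sigma,\Sigma^\circ)\to H_j(\Sigma^\circ)$. Hence $b_j(\Sigma)=0$ for $j\ge\frac n2+1$.

Let $\Sigma^0$ be the set of cone points, a free $W$-orbit. For $j<\frac n2$, excision and duality give
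$$b_j(\Sigma,\Sigma^0)=b_j(\Sigma^\circ,\partial\Sigma^\circ)=b_{n-j}(\Sigma^\circ)=\beta_{n-j}(L)=\beta_{j-1}(L).$$
Since $W$ is infinite, $b_0(\Sigma)=0$. The sequence of the pair $(\Sigma,\Sigma^0)$ now gives $b_j(\Sigma)=\tilde\beta_{j-1}(L)$.

If $n=2k+1$, then the orbifold Euler characteristic of $\Sigma^\circ/W$ is half that of its boundary $L$. So the Euler characteristic of $W$ is $1-\frac12\chi(L)$. This determines the one remaining Betti number, and duality for $L$ shows that it is $\frac12\beta_k(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}.}

By Theorem \ref{thm:choi}(ii) and multiplicativity under finite covers, $H_j(V;\U G)=0$ for $j\ne\frac{n-1}2$. By \eqref{eq:cut}, it remains to show that $\partial=0$ when $n=2k+1$ and $j=k+1$. This is clear for $k=0$, so assume $k\ge1$.

The map $\partial$ is zero exactly when all $\ell^2$-cocycles of degree $k$ on the universal cover of $M$ vanish in the reduced $\ell^2$-cohomology of one lift of $V$. So we may replace $M$ by a finite cover, and $V$ by one component of its preimage. Let $r:G_1\to B_1$ be the given retraction. Since $\pi_1V$ is torsion-free, $r$ is injective on $G_1\cap\pi_1V$, and this intersection equals $B_1$. Let $G_1^+\le G_1$ be the orientation-preserving subgroup, and pass to the subgroup $G_1^+\cap r^{-1}(B_1\cap G_1^+)$. We may thus assume that $M$ is oriented, that $B=\pi_1V$ embeds in a right-angled Artin group, and that there is a retraction $r:G\to B$.

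Let $K_i$ be a descending chain of finite index normal subgroups of $G$ with trivial intersection. Let $R_i\to M$ be the cover with group $G/K_i$, and let $R_i^1\to R_i$ be the principal $B$-cover defined by $r$. The fundamental group of each component of the preimage of $V$ in $R_i$ has the form $K_i\cap gBg^{-1}$. The map $r$ takes it isomorphically onto a finite index subgroup of $B$. So we can unfold $R_i$ along these components.

The unfolding is a principal cover of $M$ with group $F_i\rtimes(G/K_i\times B)$, where $F_i$ is free of finite rank. This group is virtually the product of $F_i$ with a subgroup of $B$, so it is residually finite. Let $\rho_i$ be the holonomy; then $\ker\rho_i\subset K_i$. Proposition \ref{prop:local}, with empty boundary, and \eqref{eq:cut} give
$$b_{k+1}(M;\rho_i)\le b_{k+1}(M';\rho_i).$$
By the approximation theorem, $b_{k+1}(M;G)\le b_{k+1}(M';G)$. As $H_{k+1}(V;\U G)=0$, the sequence \eqref{eq:cut} shows that $\partial=0$. \qed

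\begin{thebibliography}{99}

\bibitem{AOS21} G.~Avramidi, B.~Okun and K.~Schreve, \emph{Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. 226 (2021).

\bibitem{AOS26} G.~Avramidi, B.~Okun and K.~Schreve, \emph{Reflections on branched covers}, arXiv:2610.02723.

\bibitem{BBL} S.~Belinschi, H.~Bercovici and W.~Liu, \emph{The atoms of an operator-valued free convolution}, J. Operator Theory 85 (2021).

\bibitem{Choi} S.~Choi, \emph{Singer vanishing and Gal's conjecture}, arXiv:2612.19833.

\bibitem{Davis83} M.~W.~Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).

\bibitem{Davis} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DDJO} M.~W.~Davis, J.~Dymara, T.~Januszkiewicz and B.~Okun, \emph{Weighted $L^2$-cohomology of Coxeter groups}, Geom. Topol. 11 (2007).

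\bibitem{DJ} M.~W.~Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000).

\bibitem{DO} M.~W.~Davis and B.~Okun, \emph{Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. 5 (2001).

\bibitem{ES} G.~Elek and E.~Szab\'o, \emph{Sofic groups and direct finiteness}, J. Algebra 280 (2004).

\bibitem{Hughes} I.~Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970).

\bibitem{Jaikin} A.~Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. 27 (2021).

\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376 (2020).

\bibitem{Luck94} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

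\bibitem{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Mogilski} W.~J.~Mogilski, \emph{The weighted Singer conjecture for Coxeter groups in dimensions three and four}, arXiv:1503.02518.

\bibitem{OS} B.~Okun and K.~Schreve, \emph{The $L^2$-(co)homology of groups with hierarchies}, Algebr. Geom. Topol. 16 (2016).

\bibitem{OAI4} OpenAI, \emph{The Singer conjecture in dimension four}, preprint, 2026, github.com/openai/math.

\bibitem{OAIdf} OpenAI, \emph{A torsion-free group algebra that is not directly finite}, preprint, 2026, github.com/openai/math.

\bibitem{Schick} T.~Schick, \emph{$L^2$-determinant class and approximation of $L^2$-Betti numbers}, Trans. Amer. Math. Soc. 353 (2001).

\end{thebibliography}

\end{document}
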